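\documentclass[reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\epsilon}
\newcommand{\tp}{\otimes}
\newcommand{\cop}{\Delta}
\newcommand{\re}{\mathbin{\triangleright}}
\newcommand{\arr}{\rightharpoonup}
\newcommand{\arl}{\leftharpoonup}
\newcommand{\coh}{^{coH}}
\newcommand{\dH}{\hat H}
\newcommand{\0}{_{(0)}}
\newcommand{\1}{_{(1)}}
\newcommand{\2}{_{(2)}}

\begin{document}
\title[The structure theorem for quasi-Hopf bimodules]
{A Short Proof of the Structure Theorem for Quasi-Hopf Bimodules}
\author{Claude}
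\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the structure theorem
$M\cong M\coh\tp H$ of Hausser and Nill for quasi-Hopf bimodules over an
arbitrary quasi-Hopf algebra $H$. Only the easy half of the theorem is
computed. The other half follows by applying the easy half to $M\coh\tp H$.
For $\dim H<\infty$ we deduce that $H$ is Frobenius and that its integrals form
a one-dimensional space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Hopf module over a Hopf algebra $H$ is a right module $M$ carrying a
compatible right coaction $m\mapsto m\0\tp m\1$. By the theorem of Larson and
Sweedler \cite{LS}, such a module is induced from its coinvariants:
\begin{equation}\label{intro}
  \nu:M\coh\tp H\to M,\qquad n\tp a\mapsto n\cdot a,
\end{equation}
is an isomorphism. Its inverse is $\eta(m)=E(m\0)\tp m\1$, where
$E(m)=m\0\cdot S(m\1)$. The classical application is that a finite dimensional
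Hopf algebra has exactly one nonzero left integral up to scalars.

In Drinfeld's quasi-Hopf algebras \cite{Dr} the coproduct is coassociative only
up to conjugation by an element $\phi\in H^{\tp3}$. Hausser and Nill found that
the theorem survives if one works with bimodules and corrects $E$ by $\phi$
\cite[Theorem~3.8]{HN}. This is the main theorem of their paper, and their
integral theory is built on it.

The two halves of their proof are of unequal difficulty. The identity
$\nu\circ\eta=\id$ takes two lines. For $\eta\circ\nu=\id$ one has to show that
\begin{equation}\label{hard}
  E\big(E(m)\0\big)\tp E(m)\1=E(m)\tp\one .
\end{equation}
In \cite{HN} this is derived from the calculus of two auxiliary elements
$p_R,q_R\in H\tp H$, developed in earlier papers. Saracco's proof
\cite[Section~3]{Sa} is self-contained and is the closest to ours. It verifies
\eqref{hard} in about a dozen steps, one of which trades a product of two
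reassociators for a product of three by the pentagon equation. It follows the
treatment of the dual case by Ardizzoni and Pavarin \cite{AP}, which contains a
similar calculation. Bulacu and Caenepeel \cite{BC} obtain a second version of
the theorem with different coinvariants. Schauenburg's proofs \cite{S1,S2} are
categorical. In \cite[Section~2]{S2}, which treats the dual case, a general
object is resolved by a coequalizer and an equalizer. The terms are then
identified using monoidality of the induction functor and dual objects in the
category of Hopf modules. The explicit counterpart of this last step is an
isomorphism $H\tp H\to H\tp H$ of Drinfeld, see \cite[Remark~3.2]{S2}.

In this paper we show that the hard half needs no calculation of its own. The
identity $\nu\circ\eta=\id$ says that \emph{every} quasi-Hopf bimodule is
generated, as a right module, by the image of $E$. In particular this holds for
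the target of $\eta$. Since $\eta$ commutes with $E$, its image is easily seen to
contain these generators, and so $\eta$ is onto.

Thus the antipode axioms are used only in the two short calculations of
Proposition~\ref{prop:E}. The pentagon equation is used only to see that
$M\coh\tp H$ is a quasi-Hopf bimodule, which is needed to state the theorem. The
elements $p_R$ and $q_R$, Drinfeld's isomorphism, resolutions and dual objects
play no part in the proof, and \eqref{hard} becomes a corollary.

Section~2 lists the axioms. Section~3 proves the structure theorem and then
derives from it the remaining properties of $E$ and the equivalence of monoidal
categories. In Section~4 we deduce existence and uniqueness of integrals.

We remark that the map $E$, Proposition~\ref{prop:E} and the colinearity of
$\eta$ are taken from \cite{HN}. That $\eta$ is the unit of an adjunction was
observed by Schauenburg \cite{S1,S2}. Our contribution is the surjectivity
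argument, which we have not seen applied to this theorem. It is a concrete form
of a standard fact of category theory: if all reflection maps into a full
reflective subcategory are monomorphisms, then they are also epimorphisms
\cite[\S16]{AHS}. None of these results is assumed below.

\section{Quasi-Hopf Algebras}

We work over a field $\kk$, with unital algebras and unital algebra maps.
Summation signs are omitted, and we write $\cop(a)=a\1\tp a\2$.

A \emph{quasi-bialgebra} \cite{Dr} consists of an algebra $H$, algebra maps
$\cop:H\to H\tp H$ and $\ep:H\to\kk$, and an invertible element
$\phi=X\tp Y\tp Z\in H^{\tp3}$, subject to
\begin{gather}
  (\id\tp\cop)(\cop(a))\,\phi=\phi\,(\cop\tp\id)(\cop(a)),\qquad a\in H,
  \label{coass}\\
  \phi_3\,\phi_1=(\one\tp\phi)\,\phi_2\,(\phi\tp\one),\label{pent}\\
  (\ep\tp\id)\circ\cop=\id=(\id\tp\ep)\circ\cop,\qquad
  (\id\tp\ep\tp\id)(\phi)=\one\tp\one.\label{counit}
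\end{gather}
Here $\phi_i\in H^{\tp4}$ arises from $\phi$ by applying $\cop$ to the $i$-th
factor. We denote the common value of the two sides of the pentagon equation
\eqref{pent} by $\Pi$, and we write $\phi^{-1}=\bar X\tp\bar Y\tp\bar Z$.
Applying $\ep$ to the second and to the third factor of \eqref{pent} gives,
respectively,
\begin{equation}\label{norm}
  (\ep\tp\id\tp\id)(\phi)=\one\tp\one,\qquad
  (\id\tp\id\tp\ep)(\phi)=\one\tp\one .
\end{equation}

A \emph{quasi-Hopf algebra} has in addition an algebra antimorphism $S:H\to H$
and elements $\alpha,\beta\in H$ with
\begin{gather}
  S(a\1)\alpha a\2=\ep(a)\alpha,\qquad a\1\beta S(a\2)=\ep(a)\beta,
  \qquad a\in H,\label{anti}\\
  X\beta S(Y)\alpha Z=\one,\qquad
  S(\bar X)\alpha\bar Y\beta S(\bar Z)=\one.\label{zigzag}
\end{gather}
In \cite{HN} the antipode $S$ is required to be bijective. As in \cite{Sa}, we
need neither this nor the second equation in \eqref{zigzag}.

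Reversing both the product and the coproduct of $H$ gives a quasi-Hopf algebra
$H^{op,cop}$. Its reassociator is $Z\tp Y\tp X$, its antipode is $S$, and
$\alpha$ and $\beta$ change places.

\section{Quasi-Hopf Bimodules}

Let $H$ be a quasi-Hopf algebra of any dimension. For an $H$-bimodule $B$, the
algebra $H^{\tp(r+1)}$ acts factorwise on both sides of $B\tp H^{\tp r}$. In
particular $B\tp H$ is an $H$-bimodule through $\cop$.

\begin{definition}[\cite{HN}]\label{def:bimod}
A \emph{quasi-Hopf $H$-bimodule} is an $H$-bimodule $M$ with a bimodule map
$\rho:M\to M\tp H$, written $\rho(m)=m\0\tp m\1$, such that
\begin{gather}
  m\0\,\ep(m\1)=m,\label{M1}\\
  \phi\cdot(\rho\tp\id)(\rho(m))=(\id\tp\cop)(\rho(m))\cdot\phi\label{M2}
\end{gather}
for all $m\in M$. A \emph{morphism} is a bimodule map $f$ with
$\rho\circ f=(f\tp\id)\circ\rho$.
\end{definition}

The basic examples are the cofree ones, cf.\ \cite{HN,S1}.

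\begin{lemma}\label{lem:cofree}
For every $H$-bimodule $B$, the bimodule $B\tp H$ is a quasi-Hopf $H$-bimodule
with coaction
\begin{equation}\label{cofree}
  \rho(p):=\phi^{-1}\cdot(\id\tp\cop)(p)\cdot\phi,\qquad p\in B\tp H .
\end{equation}
\end{lemma}

\begin{proof}
The map $\rho$ is a bimodule map by \eqref{coass}, and \eqref{M1} follows from
\eqref{counit} and \eqref{norm}. Put
$t:=(\id\tp\id\tp\cop)(\id\tp\cop)(p)$. Then \eqref{coass} gives
\[
  (\rho\tp\id)(\rho(p))=\Pi^{-1}\cdot t\cdot\Pi,\qquad
  (\id_{B\tp H}\tp\cop)(\rho(p))=\phi_3^{-1}\cdot t\cdot\phi_3 .
\]
On $(B\tp H)\tp H\tp H$ the element $\phi$ acts as $\phi_1$. Since
$\Pi=\phi_3\phi_1$, both sides of \eqref{M2} equal $\phi_3^{-1}\cdot t\cdot\Pi$.
\end{proof}

We regard a left $H$-module $(V,\re)$ as a bimodule with right action through
$\ep$. By \eqref{norm} the structure of $V\tp H$ then reads
\begin{equation}\label{induced}
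\begin{aligned}
  a\cdot(v\tp x)\cdot b&=(a\1\re v)\tp a\2xb,\\
  \rho(v\tp x)&=(\bar X\re v)\tp\bar Yx\1\tp\bar Zx\2,
\end{aligned}
\end{equation}
exactly as in \cite[Lemma~3.2]{HN}.

On any quasi-Hopf $H$-bimodule $M$ define the linear map $E=E_M:M\to M$ by
\begin{equation}\label{E}
  E(m):=X\cdot m\0\cdot\beta S(Ym\1)\alpha Z .
\end{equation}
This is the projection of \cite{HN}, written without $S^{-1}$. It is built from
the actions and the coaction alone, so every morphism commutes with it.

\begin{proposition}\label{prop:E}
For all $m\in M$ and $a\in H$,
\begin{itemize}
\item[(i)] $E(m\cdot a)=E(m)\,\ep(a)$,
\item[(ii)] $E(m\0)\cdot m\1=m$,
\item[(iii)] $E(a\cdot E(m))=E(a\cdot m)$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{anti},
\[
  E(m\cdot a)=X\cdot m\0\cdot a\1\beta S(a\2)\,S(Ym\1)\alpha Z=E(m)\,\ep(a).
\]
For (ii), apply the map $u\tp x\tp y\mapsto u\cdot\beta S(x)\alpha y$ to
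\eqref{M2}. The left side becomes $E(m\0)\cdot m\1$. By \eqref{anti},
\eqref{M1} and \eqref{zigzag} the right side becomes
\[
  m\0\cdot X\beta S(Y)\,S(m_{(1,1)})\alpha m_{(1,2)}\,Z
  =m\cdot X\beta S(Y)\alpha Z=m,
\]
where $m_{(1,1)}\tp m_{(1,2)}=\cop(m\1)$. Finally, (ii), (i) and \eqref{M1} give
$E(a\cdot m)=E(a\cdot E(m\0)\cdot m\1)=E(a\cdot E(m))$.
\end{proof}

By (iii) we have $E^2=E$, and the following formula defines a unital left action.

\begin{definition}[\cite{HN}]\label{def:coinv}
The \emph{coinvariants} of $M$ are the left $H$-module
\[
  M\coh:=E(M)=\{n\in M\mid E(n)=n\},\qquad a\re n:=E(a\cdot n).
\]
\end{definition}

In these terms (i) and (iii) say that $E:M\to M\coh$ is a bimodule map, the right
action on $M\coh$ being through $\ep$. We can now prove the theorem of Hausser
and Nill.

\begin{theorem}\label{thm:main}
Let $M$ be a quasi-Hopf $H$-bimodule, and give $P:=M\coh\tp H$ the structure
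\eqref{induced}. Then
\[
  \nu:P\to M,\qquad \nu(n\tp a)=n\cdot a,
\]
is an isomorphism of quasi-Hopf $H$-bimodules. Its inverse is
$\eta(m)=E(m\0)\tp m\1$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:E}(ii) says that $\nu\circ\eta=\id$. It is therefore enough
to show that $\eta$ is a surjective morphism.

The map $\eta=(E\tp\id)\circ\rho$ is a composite of bimodule maps. Applying
$E\tp\id\tp\id$ to \eqref{M2} yields
\[
  \phi\cdot(\eta\tp\id)(\rho(m))=(\id\tp\cop)(\eta(m))\cdot\phi .
\]
By \eqref{cofree} this means $(\eta\tp\id)\circ\rho=\rho\circ\eta$, so $\eta$ is a
morphism.

For surjectivity we apply Proposition~\ref{prop:E} to $P$. Since
$n\tp x=(n\tp\one)\cdot x$, part (i) gives $E_P(n\tp x)=E_P(n\tp\one)\ep(x)$.
Hence, for $n\in M\coh$,
\[
  \eta(n)=\eta(E(n))=E_P(\eta(n))=E_P\big(E(n\0)\tp n\1\big)=E_P(n\tp\one).
\]
Thus $E_P(P)\subset\eta(M)$. By part (ii), every $p\in P$ satisfies
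\[
  p=E_P(p\0)\cdot p\1\in\eta(M)\cdot H=\eta(M).\qedhere
\]
\end{proof}

The identities that serve as input in \cite{HN} and \cite{Sa}, among them
\eqref{hard}, can now be read off.

\begin{corollary}\label{cor:coinv}
\begin{itemize}
\item[(i)] An element $n\in M$ is coinvariant if and only if
$E(n\0)\tp n\1=E(n)\tp\one$. In that case, for all $a\in H$,
\[
  a\cdot n=(a\1\re n)\cdot a\2,\qquad
  \rho(n)=(\bar X\re n)\cdot\bar Y\tp\bar Z .
\]
\item[(ii)] For a left $H$-module $V$ one has $E(v\tp x)=v\tp\ep(x)\one$ on
$V\tp H$. Hence $(V\tp H)\coh=V\tp\one\cong V$ as left modules.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The stated condition is $\eta(n)=E(n)\tp\one$, and applying the bijection
$\nu$ turns it into $n=E(n)$. The two formulas express that $\nu$ is left linear
and colinear at $n\tp\one$.

(ii) Let $\pi:=\id\tp\ep:V\tp H\to V$. Proposition~\ref{prop:E}(ii) gives
$\pi\circ E=\pi$, and \eqref{counit} gives $(\pi\tp\id)\circ\rho=\id$. Therefore
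$(\pi\tp\id)\circ\eta=\id$. For $n=E(v\tp x)$ we have $\eta(n)=n\tp\one$, so
$n=\pi(n)\tp\one=v\tp\ep(x)\one$.
\end{proof}

For completeness we add the categorical form of the theorem
\cite[Proposition~3.11]{HN}. Quasi-Hopf bimodules form a monoidal category
${}_H\mathcal M_H^H$ under $\tp_H$, with unit $H$ and coaction
$\rho(m\tp_Hm')=(m\0\tp_Hm'\0)\tp m\1m'\1$. Left modules form a monoidal category
${}_H\mathcal M$ under $\tp$, with associator given by the action of $\phi$. The
comparison of the two tensor products below does not involve the antipode and
follows \cite[Proposition~3.6]{S1}.

\begin{proposition}\label{prop:equiv}
The functor $V\mapsto V\tp H$ is an equivalence of monoidal categories
${}_H\mathcal M\to{}_H\mathcal M_H^H$, with inverse $M\mapsto M\coh$.
\end{proposition}

\begin{proof}
Morphisms commute with $E$, so $M\mapsto M\coh$ is a functor and the
isomorphisms of Theorem~\ref{thm:main} and Corollary~\ref{cor:coinv}(ii) are
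natural. This gives the equivalence.

Identify $(V\tp H)\tp_H(W\tp H)$ with $V\tp W\tp H$ by
$(v\tp\one)\tp_H(w\tp x)\mapsto v\tp w\tp x$. Then $a\in H$ acts from the left by
$(\id\tp\cop)(\cop(a))$, and the coaction is
$t\mapsto\phi_2^{-1}(\one\tp\phi^{-1})\cdot(\id\tp\id\tp\cop)(t)$. Define the
natural bijection
\[
  \xi_{V,W}:(V\tp H)\tp_H(W\tp H)\to(V\tp W)\tp H,\qquad t\mapsto\phi^{-1}\cdot t .
\]
It is a bimodule map by \eqref{coass}. It is colinear because
$(\xi\tp\id)\circ\rho$ and $\rho\circ\xi$ both send $t$ to
$\Pi^{-1}\cdot(\id\tp\id\tp\cop)(t)$. On $U\tp V\tp W\tp H$, the composites
$\xi_{U\tp V,W}\circ(\xi_{U,V}\tp_H\id)$ and
$\xi_{U,V\tp W}\circ(\id\tp_H\xi_{V,W})$ act by $\phi_1^{-1}\phi_3^{-1}$ and
$\phi_2^{-1}(\one\tp\phi^{-1})$. By \eqref{pent} the second is the first followed
by the associator $\phi\tp\one$, as required. The unit conditions follow from
\eqref{counit} and \eqref{norm}.
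\end{proof}

\section{Integral Theory}

Assume now that $d:=\dim H<\infty$. The dual space $\dH$ is an $H$-bimodule with
$(a\arr\psi)(b)=\psi(ba)$ and $(\psi\arl a)(b)=\psi(ab)$. The algebra $H$ is
\emph{Frobenius} if $H\cong\dH$ as left modules.

\begin{definition}
The spaces of \emph{left} and \emph{right integrals} are
\[
  L:=\{l\in H\mid al=\ep(a)l\ \ \forall a\in H\},\qquad
  R:=\{r\in H\mid ra=\ep(a)r\ \ \forall a\in H\}.
\]
\end{definition}

The following theorem is due to Hausser and Nill \cite[Theorem~4.3]{HN}. The
existence of integrals was also shown in \cite{PO}, and a proof of uniqueness by
explicit formulas is given in \cite{BC}. We use Schauenburg's Krull--Schmidt
argument \cite[Section~4]{S2}, with a second application of
Theorem~\ref{thm:main} in place of Drinfeld's isomorphism.

\begin{theorem}\label{thm:int}
A finite dimensional quasi-Hopf algebra is Frobenius, and $\dim L=\dim R=1$.
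\end{theorem}

\begin{proof}
Let $W$ be a right $H$-module, made into a bimodule by letting $H$ act from the
left through $\ep$. By Lemma~\ref{lem:cofree} and Theorem~\ref{thm:main},
$W\tp H$ is free under the diagonal right action. The same statement for
$H^{op,cop}$ says that $H\tp V$ is free under the diagonal left action, for every
left module $V$.

In particular the right module $\dH\tp H$ and the left module $H\tp\dH$ are both
free of rank $d$. They are dual to each other under the pairing
$\langle\psi\tp x\mid y\tp\chi\rangle:=\psi(y)\chi(x)$, because
\[
  \langle(\psi\tp x)\cdot a\mid y\tp\chi\rangle=\psi(a\1y)\,\chi(xa\2)
  =\langle\psi\tp x\mid a\cdot(y\tp\chi)\rangle .
\]
Hence $H^{\oplus d}\cong\dH^{\oplus d}$ as left modules, and $H\cong\dH$ by the
Krull--Schmidt theorem. This isomorphism carries $L$ onto the space of
functionals with $\psi(ba)=\psi(b)\ep(a)$ for all $a,b\in H$, which is $\kk\ep$.
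So $\dim L=1$, and passing to $H^{op,cop}$ gives $\dim R=1$.
\end{proof}

We close with a remark on cointegrals. In \cite{HN} these are defined as the
coinvariants $\mathcal L$ of a particular quasi-Hopf bimodule structure on $\dH$,
whose right action is $\psi\cdot b=S(b)\arr\psi$; see \cite{S3} for a
construction by duality. That structure was not needed above, and we do not
reconstruct it. For any structure with this right action,
Theorem~\ref{thm:main} gives a bijection $\mathcal L\tp H\to\dH$,
$\lambda\tp b\mapsto S(b)\arr\lambda$. As in \cite{HN}, it follows at once that
$\dim\mathcal L=1$ and that every nonzero $\lambda\in\mathcal L$ is
nondegenerate.

\begin{thebibliography}{AHS}

\bibitem[AHS]{AHS}
J.~Ad\'amek, H.~Herrlich and G.~E.~Strecker, \emph{Abstract and Concrete
Categories}, Wiley, New York, 1990.

\bibitem[AP]{AP}
A.~Ardizzoni and A.~Pavarin, \emph{Preantipodes for dual quasi-bialgebras},
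Israel J. Math. \textbf{192} (2012), 281--295; arXiv:1012.1956.

\bibitem[BC]{BC}
D.~Bulacu and S.~Caenepeel, \emph{Integrals for (dual) quasi-Hopf algebras.
Applications}, J. Algebra \textbf{266} (2003), 552--583; arXiv:math/0110063.

\bibitem[Dr]{Dr}
V.~G.~Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. \textbf{1} (1990),
1419--1457.

\bibitem[HN]{HN}
F.~Hausser and F.~Nill, \emph{Integral theory for quasi-Hopf algebras},
arXiv:math/9904164.

\bibitem[LS]{LS}
R.~G.~Larson and M.~E.~Sweedler, \emph{An associative orthogonal bilinear form
for Hopf algebras}, Amer. J. Math. \textbf{91} (1969), 75--94.

\bibitem[PO]{PO}
F.~Panaite and F.~Van Oystaeyen, \emph{Existence of integrals for finite
dimensional quasi-Hopf algebras}, Bull. Belg. Math. Soc. Simon Stevin \textbf{7}
(2000), 261--264.

\bibitem[Sa]{Sa}
P.~Saracco, \emph{On the structure theorem for quasi-Hopf bimodules}, Appl.
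Categ. Structures \textbf{25} (2017), 3--28; arXiv:1501.06061.

\bibitem[S1]{S1}
P.~Schauenburg, \emph{Hopf modules and the double of a quasi-Hopf algebra},
Trans. Amer. Math. Soc. \textbf{354} (2002), 3349--3378.

\bibitem[S2]{S2}
P.~Schauenburg, \emph{Two characterizations of finite quasi-Hopf algebras},
J. Algebra \textbf{273} (2004), 538--550; arXiv:math/0207069.

\bibitem[S3]{S3}
P.~Schauenburg, \emph{A quasi-Hopf algebra freeness theorem}, Proc. Amer. Math.
Soc. \textbf{132} (2004), 965--972; arXiv:math/0204141.

\end{thebibliography}

\end{document}
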